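# Exact Spectrum of Pairs from Two Colliding Laser Pulses of Finite Duration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude for vacuum decay in two colliding plane pulses with square waveforms is found exactly, for any collision angle, amplitudes, polarizations, durations and number of cycles. For two long, equally polarized half-cycle pulses it yields an elementary formula for the spectrum at the detector. The particles emerge on a hollow cone through both beam axes, and their relative energy spread is $1/\sqrt8$ in every direction on the cone.

## I. Introduction

A strong electric field makes the vacuum unstable against the creation of electron-positron pairs [1]. The Dirac equation can be solved in a single plane wave [2], but that field creates no pairs. Two crossing plane waves do create them. Their field depends on two coordinates, however, and the variables do not separate in general.

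Labun and Rafelski [3] proposed a noncollinear collision as a way to give the pairs a recognizable spectrum. They divided the overlap of the pulses into stable and unstable cells and froze the field in each cell. They then boosted the Gaussian tunneling distribution from the rest frame of the field to the laboratory. This gave nearly monochromatic bunches along the total Poynting vector. The calculation describes the particles at creation and does not follow them out of the pulses.

Spectra for head-on collisions have been computed numerically [4]. They have also been studied with WKB and worldline instanton methods [5,6], and by following locally created particles along classical trajectories [7]; see [8] for a review. The closest exact result is that of Fedotov and Mironov [9], for scalar particles, in which one pulse is a delta function. Related exact results also use pulses of zero duration [10]. In such models the overlap has no volume, so they do not contain the tunneling regime. We know of no earlier exact solution in which both pulses have finite duration.

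In this work we obtain

1. the exact Dirac pair amplitude, Eqs. (8), (9), (11) and (12), for the whole array of stable and unstable cells, with no expansion in field strength or frequency;
2. its long-pulse limit for one unstable cell, Eq. (16), which includes the motion after creation and replaces the spectrum of [3].

The lasers are treated as prescribed classical fields. Matching across null fronts has been used for heavy-ion collisions [10] and for colliding waves in general relativity [11], and data on two null lines have been used for longitudinal electric fields [12]. The proper-time representation of a Riemann function is due to Fock [13].

## II. Collision Frame and Asymptotic States

We use natural units. Let the beams travel along $\mathbf n_{1,2}=(0,c,\pm s)$, with $s=\sin(\theta/2)$, $c=\cos(\theta/2)$ and $0<\theta\le\pi$. A boost along $y$ with velocity $c$ makes the collision head-on. We follow it by a boost along $z$ with a rapidity $\eta_0$ to be chosen later. In the resulting collision frame

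$$
u=\frac{t-z}{2}=\frac{e^{\eta_0}\phi_1}{2s},\qquad v=\frac{t+z}{2}=\frac{e^{-\eta_0}\phi_2}{2s},
\tag{1}
$$

where $\phi_j=(t-\mathbf n_j\cdot\mathbf x)_{\rm lab}$. Consider a particle with transverse momentum $\mathbf q=(q_x,q_y)$, transverse mass $m_\perp=\sqrt{m^2+\mathbf q^2}$ and rapidity $\eta$ along $z$. Its laboratory energy and momentum are

$$
\varepsilon=\frac{m_\perp\cosh(\eta+\eta_0)+cq_y}{s},\qquad
\mathbf p_{\rm lab}=\big(q_x,\ c\varepsilon+sq_y,\ m_\perp\sinh(\eta+\eta_0)\big).
\tag{2}
$$

In a transverse gauge the canonical momentum $\mathbf p$ in the $xy$ plane is conserved. The kinetic momentum is

$$
\mathbf P(u,v)=\mathbf p+\mathbf f(u)+\mathbf g(v),
$$

with the charge absorbed in the continuous potentials $\mathbf f,\mathbf g$. These vanish for negative argument and are constant for $u\ge U$ and $v\ge V$, respectively. The pulses overlap in the rectangle $[0,U]\times[0,V]$, and $\mathbf q=\mathbf P(U,V)$.

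Split the Dirac spinor into two-component parts $R,L$ with $\alpha_z=\pm1$. The Dirac equation becomes

$$
i\partial_vR=ML,\qquad i\partial_uL=M^\dagger R,
\tag{3}
$$

where $M=m+i\boldsymbol\sigma\cdot\mathbf P$ and $MM^\dagger=M^\dagger M=m^2+\mathbf P^2=:W$. Any two solutions obey $\partial_v(R'^\dagger R)+\partial_u(L'^\dagger L)=0$. The conserved product is therefore

$$
\langle\Psi',\Psi\rangle=\int\big(R'^\dagger R\,|du|+L'^\dagger L\,|dv|\big),
\tag{4}
$$

which equals $\frac12\int\Psi'^\dagger\Psi\,dz$ at fixed time.

Outside the rectangle the solutions are Volkov waves. Let a star denote the corner $(0,0)$ for in-states and the corner $(U,V)$ for out-states. For a frequency sign $\zeta=\pm$ and a unit two-spinor $\chi$, put

$$
k_\pm=\zeta\sqrt{W_*}\,e^{\pm\eta},\qquad R_*=\sqrt{|k_+|/2\pi}\,\chi,\qquad L_*=M_*^\dagger R_*/k_+ .
$$

The modes are

$$
L=L_*\exp\Big[-ik_-(v-v_*)-\frac{i}{k_-}\int_{u_*}^uW(u',v_*)\,du'\Big],\qquad R=\frac{ML}{k_-},
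\tag{5}
$$

$$
R=R_*\exp\Big[-ik_+(u-u_*)-\frac{i}{k_+}\int_{v_*}^vW(u_*,v')\,dv'\Big],\qquad L=\frac{M^\dagger R}{k_+}.
\tag{6}
$$

In-states are given by (5) for $v\le0$ and by (6) for $u\le0$. Out-states are given by (5) for $v\ge V$ and by (6) for $u\ge U$. These are the usual complete sets, normalized to $\delta(\eta-\eta')$.

Let $\mathcal A$ be the transverse area in the collision frame. The mean number of electrons is

$$
\frac{dN}{\mathcal A\,d^2q\,d\eta}=\frac{n(\eta)}{(2\pi)^2},\qquad
n(\eta)=\sum_{\chi,\chi'}\int d\eta'\,|\beta|^2,\qquad
\beta=\langle\Psi^{{\rm out},+}_{\eta\chi},\Psi^{{\rm in},-}_{\eta'\chi'}\rangle .
\tag{7}
$$

Below, $q_\pm$ and $p_\pm$ denote $|k_\pm|$ for the out-state and the in-state.

## III. Exact Amplitude for Pair Creation

A solution in the rectangle is fixed by its entrance data, namely $R$ on $v=0$ and $L$ on $u=0$. Indeed, the integrated form of (3) is a Volterra system with a bounded kernel. The exit data are $R$ on $v=V$ and $L$ on $u=U$. The map $S$ from entrance to exit data is invertible and conserves (4), so it is unitary.

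We evaluate $\beta$ on the boundary of the cone $u,v\ge0$, which contains every outgoing massive wave packet at late times. On the rays $v=0$, $u>U$ and $u=0$, $v>V$, both modes are plane waves. These rays contribute

$$
C_1=\frac{i\,(R^{{\rm out}\dagger}R^{\rm in})(U,0)}{q_++W(U,0)/p_-},\qquad
C_2=\frac{i\,(L^{{\rm out}\dagger}L^{\rm in})(0,V)}{q_-+W(0,V)/p_+}.
\tag{8}
$$

Moving the rest of the contour to the exit edges gives

$$
\boxed{\ \beta=C_1+C_2+\int_0^U(R^{{\rm out}\dagger}R)(u,V)\,du+\int_0^V(L^{{\rm out}\dagger}L)(U,v)\,dv\ }
\tag{9}
$$

where $(R,L)$ is the solution with the entrance data of $\Psi^{{\rm in},-}$. It remains to find this solution.

For square waves the rectangle consists of cells in which $\mathbf f'=\mathbf F_1$ and $\mathbf g'=\mathbf F_2$ are constant vectors. Take one cell, with its earliest corner at the origin. Direct multiplication gives

$$
\begin{pmatrix}iM^\dagger&\partial_u\\ \partial_v&iM\end{pmatrix}
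\begin{pmatrix}-iM&\partial_u\\ \partial_v&-iM^\dagger\end{pmatrix}
=\partial_u\partial_v+W-\Sigma=:\mathcal L,\qquad
\Sigma=\begin{pmatrix}0&\boldsymbol\sigma\cdot\mathbf F_1\\-\boldsymbol\sigma\cdot\mathbf F_2&0\end{pmatrix}.
\tag{10}
$$

The first factor is the Dirac operator of (3). Call the second factor $D$. Suppose that a matrix $G(u,v;u',v')$ satisfies $\mathcal LG=0$ and equals $1$ whenever $u=u'$ or $v=v'$. Then the solution in the cell is

$$
\begin{pmatrix}R\\L\end{pmatrix}
=D\left[\int_0^uG(u,v;u',0)\begin{pmatrix}0\\R(u',0)\end{pmatrix}du'
+\int_0^vG(u,v;0,v')\begin{pmatrix}L(0,v')\\0\end{pmatrix}dv'\right].
\tag{11}
$$

To check this, note that $\partial_vG=0$ at $u=u'$ and $\partial_uG=0$ at $v=v'$. Hence $\mathcal L$ annihilates the bracket, and (3) holds. The upper component at $v=0$ and the lower component at $u=0$ reproduce the entrance data.

To construct $G$, let $\psi$ be the angle between $\mathbf F_1$ and $\mathbf F_2$, and define

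$$
F=\sqrt{|\mathbf F_1||\mathbf F_2|},\qquad d=F\cos\frac\psi2,\qquad b=F\sin\frac\psi2,
$$

$$
\tilde t=\frac{|\mathbf F_1|u+|\mathbf F_2|v}{F},\qquad \tilde z=\frac{|\mathbf F_2|v-|\mathbf F_1|u}{F}.
$$

Here $d$ and $b$ are the electric and magnetic invariants times the charge. The components of $\mathbf P$ along and across the bisector of $\mathbf F_1,\mathbf F_2$ are $P_1=d\tilde t+{\rm const}$ and $P_2=b\tilde z+{\rm const}$. Thus

$$
\mathcal L=(\partial_{\tilde t}^2+P_1^2)+(-\partial_{\tilde z}^2+P_2^2)+m^2-\Sigma
$$

is a sum of commuting terms. Write $\Delta$ for the difference and a bar for the mean over the two arguments of $G$. Then

$$
\boxed{\begin{aligned}
G=\oint\frac{d\rho}{2\pi i\rho}&\left[\frac{2d\rho}{\sin 2d\rho}\,\frac{2b\rho}{\sinh 2b\rho}\right]^{1/2}e^{\rho(m^2-\Sigma)}\\
&\times\exp\Big[\frac{\bar P_1^2}{d}\tan d\rho+\frac{\bar P_2^2}{b}\tanh b\rho-\frac d4(\Delta\tilde t)^2\cot d\rho+\frac b4(\Delta\tilde z)^2\coth b\rho\Big].
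\end{aligned}}
\tag{12}
$$

The contour is a counterclockwise circle about the origin of radius less than $\pi/2F$, and the square root equals $1$ at $\rho=0$.

The integrand $K$ is $e^{\rho(m^2-\Sigma)}$ times the two Mehler oscillator kernels, so $\mathcal LK=\partial_\rho K$. It is single-valued on the circle, and therefore $\mathcal LG=0$. If $u=u'$ or $v=v'$, then $(\Delta\tilde t)^2=(\Delta\tilde z)^2$. The exponent is then analytic and vanishes at $\rho=0$, so the residue is $1$. This verifies both required properties. Cells with a vanishing $\mathbf F_j$ follow by continuity.

The exit data of each cell are the entrance data of its later neighbors. Applying (11) cell by cell thus gives $\beta$ by finitely many integrations of elementary functions. The unstable cells of [3] have $\psi=0$ and the stable cells have $\psi=\pi$. All interference between cells is included.

Two limits check the result. If $\mathbf g=0$, then $C_2=\int_{-\infty}^0(R^{{\rm out}\dagger}R^{\rm in})(u,V)\,du$. Equation (9) becomes the product of two Volkov waves of opposite frequency, which vanishes. If $V\to0$ with $\mathbf g(V)$ fixed, then $\beta\to\int_{-\infty}^\infty R^{{\rm out}\dagger}R^{\rm in}du$. This is the spinor form of the matching integral in [9].

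The solution also approximates smooth waveforms with a known error. For solutions in two different potentials, the divergence of the current in (4) is $-i(R'^\dagger\delta M\,L+L'^\dagger\delta M^\dagger R)$. Entrance data of unit norm give $\iint|R|^2\le V$ and $\iint|L|^2\le U$. Hence

$$
\|S-S'\|\le2\sqrt{UV}\,\sup|\delta\mathbf P|\le\frac{\sqrt{UV}}{4j^2}\big(U^2\sup|\mathbf f''|+V^2\sup|\mathbf g''|\big),
\tag{13}
$$

where the last bound holds for linear interpolation of each potential in $j$ equal steps. If the Volkov waves of the true pulses are used in (9), the same bound holds for the error in $\beta$ in operator norm.

## IV. Long Pulses and Particle Spectra

We now take one unstable cell in the geometry of [3], with both electric forces along $+x$. The two square pulses have laboratory amplitudes $E_1$ and $E_2=rE_1$ and durations $T_1,T_2$. The choice $e^{2\eta_0}=1/r$ makes the collision frame the rest frame of the field. Then

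$$
\mathbf F_1=\mathbf F_2=F\hat{\mathbf x},\quad F=2se\sqrt{E_1E_2},\quad
A_1:=FU=eE_1T_1,\quad A_2:=FV=eE_2T_2 .
\tag{14}
$$

Let $U$, $V$ and $q_x$ be proportional to a parameter $\lambda\to\infty$, with $m$, $F$ and $q_y$ fixed. The ratio $F/m^2$ is arbitrary. Define $\xi_1,\xi_2$ by

$$
\xi_1+\xi_2=q_x,\qquad \xi_2=\tfrac12q_xe^{-\eta}\ \ (\eta>0),\qquad \xi_1=\tfrac12q_xe^{\eta}\ \ (\eta<0).
\tag{15}
$$

We show that the exact spectrum (7) tends to

$$
\boxed{\ \frac{dN}{\mathcal A\,dq_x\,dq_y\,d\eta}=\frac{q_x\,e^{-|\eta|}}{4\pi^3\sqrt F}\,
\exp\Big[-\frac{\pi(m^2+q_y^2)}{F}\Big]\ }
\tag{16}
$$

for $0<\xi_1<A_1$ and $0<\xi_2<A_2$, and to zero otherwise. Precisely, after integration over $\eta$ against any bounded continuous function $h(\eta)$, the two sides differ by $o(\lambda)$. The right side is itself of order $\lambda$. It suffices to treat $0\le h\le1$.

**Large rapidities.** We first show that, for some constant $C$,

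$$
n(\eta)\le\lambda^Ce^{-|\eta|}.
\tag{17}
$$

In this step only, constants may grow as powers of $\lambda$. By reflection of $z$ we may take $\eta\ge0$. Put $\nu(u)=W(u,V)/q_-$, which is of order $e^\eta$, and use the trial solution

$$
\hat R(u,v)=R^{\rm out}(u,V),\qquad \hat L=M^\dagger\hat R/\nu .
$$

Since $|\hat R|^2=\nu/2\pi$, its residuals in (3) are $O(e^{-\eta/2})$. So are $\hat L$ and $L^{\rm out}(U,v)$. By current conservation, the out-state has entrance data $(\hat R,0)$ up to an error of that size in norm. Hence, in $L^2(d\eta')$,

$$
\beta=C_1+C_2+\int_0^U\hat R^\dagger R^{\rm in}(u,0)\,du+O(e^{-\eta/2}).
$$

The phase of the integrand has derivative $\nu+W(u,0)/p_-$. Integrate by parts twice. The leading boundary term at $u=U$ cancels $C_1$ to relative order $1/q_+$. The leading term at $u=0$ combines with $C_2$ into

$$
\frac{i\hat R^\dagger(0)\,[R^{\rm in}(0,0)-R^{\rm in}(0,V)]}{\nu(0)+p_+}.
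$$

By (6), the bracket is $O(\sqrt{p_+}\min(1,1/p_+))$. The remaining terms are $O(\sqrt{\nu p_+}/(\nu+p_+)^2)$. Squaring and integrating with $d\eta'=dp_+/p_+$ gives (17).

We may therefore set $h=0$ for $|\eta|>C\ln\lambda$. Each $C_j$ has a bounded $L^2(d\eta')$ norm, so its squared norm over the remaining range of $\eta$ is $O(\ln\lambda)$.

**Modes in the overlap.** Inside the rectangle $P_x=F\tau$, where $\tau=t-t_0$ and $t_0=U+V-q_x/F$. Extend this constant field to the whole plane, and let $\mathcal K$ be its Hilbert space of solutions. Solutions proportional to $e^{ikz}$ evolve with

$$
H_k=\begin{pmatrix}k&M\\M^\dagger&-k\end{pmatrix},\qquad H_k^2=\omega^2=k^2+W,\qquad W=\mu^2+F^2\tau^2,
$$

where $\mu^2=m^2+q_y^2$. Let $\varphi_\pm(\tau)$ be parallel-transported unit eigenvectors with eigenvalues $\pm\omega$. They rotate through half the angle $\arctan(F\tau/\sqrt{\mu^2+k^2})$. Thus $\dot\varphi_\pm$ lies in the opposite eigenspace, $|\dot\varphi_\pm|\le F/2\omega$, and $\ddot\varphi_\pm=O(F^2/\omega^2)$.

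The function $e^{\mp i\int\omega}(\varphi_\pm\mp i\dot\varphi_\pm/2\omega)$ solves the evolution equation with residual $O(F^2/\omega^3)$. Integrating the residual from $\tau=-\infty$ or $\tau=+\infty$ gives exact early modes ($<$) and late modes ($>$) with

$$
\psi_\pm^{\lessgtr}=e^{\mp i\int\omega\,d\tau}\varphi_\pm+O(F/\omega^2)\qquad(\tau\lessgtr0),
\tag{18}
$$

uniformly in $k$. Let $Q_\pm^{\lessgtr}$ be the projectors on these modes, and put $B=Q_+^>Q_-^<$. We use the exact Landau–Zener result for a constant field [14], summed over spin:

$$
\operatorname{tr}B^\dagger(k)B(k)=2e^{-\pi(\mu^2+k^2)/F}.
\tag{19}
$$

**Mixing at the edges.** Write $X\approx Y$ if the squared Hilbert–Schmidt norm of $X-Y$ is $o(\lambda)$. Cut each edge at $\tau=0$ into an early and a late part, either of which may be empty. We estimate the overlap, on one such part, of a mode (18) with a Volkov wave of the opposite frequency sign.

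Consider an edge of constant $v$; the others follow by reflection. With $\kappa=1/|k_-|$ and $dw=W\,du$, the Volkov waves normalized to $\delta(\kappa-\kappa')$ are

$$
R=(2\pi)^{-1/2}M\,e^{-i\zeta\kappa w}\tilde\chi,\qquad|\tilde\chi|=1 .
\tag{20}
$$

Up to a constant, the leading term of (18) gives the overlap $\int a\,e^{\mp i\Theta}du$, where

$$
a=\tilde\chi^\dagger M^\dagger\varphi_{\pm,R},\qquad\Theta'=\kappa W+\Omega,\qquad\Omega=\omega\pm k>0 .
$$

The phase is never stationary. We have $|\varphi_{\pm,R}|^2=\Omega/2\omega$, so $|a|\le a_0:=\sqrt{W\Omega/2\omega}$. The relation $2\omega\Omega\ge(\omega+k)(\omega-k)=W$ gives $|\dot\varphi_{\pm,R}|\le F|\varphi_{\pm,R}|/\sqrt W$, and then

$$
|a'|\le\frac{2F}{\sqrt W}\,a_0,\qquad|\Theta''|\le\frac{2F}{\sqrt W}\,\Theta' .
$$

At each $u$, for a cutoff $k_0$ equal to any fixed power of $\lambda$,

$$
\int_{-k_0}^{k_0}dk\int_0^\infty d\kappa\,\frac{a_0^2}{\Theta'^2}=\int_{-k_0}^{k_0}\frac{dk}{2\omega}=O(\ln\lambda).
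$$

Also $\int F\,du/\sqrt W=O(\ln\lambda)$. One integration by parts and Minkowski's inequality therefore bound the squared norm of the overlap by $O(\ln^3\lambda)$. By Bessel's inequality, the remainder in (18) has squared norm at most of order $\int du\,dk\,F^2/\omega^4=O(1)$.

The cutoff is harmless for the out-states retained by $h$. Every solution proportional to $e^{ikz}$ obeys $2kR=i\partial_uR-ML$. After one integration by parts, its overlap with such an out-state is at most a power of $\lambda$ divided by $|k|$. The range $|k|>k_0$ is then negligible if $k_0$ is a sufficiently high power of $\lambda$.

**Reduction to tunneling.** Data on part of the entrance edges define an element of $\mathcal K$ with the same norm. To obtain it, set the data to zero on the rest of those edges and on the half-lines of constant $t$ running outward from $(U,0)$ and $(0,V)$. The same construction applies to exit data.

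Let $I_\pm^{\lessgtr}$ map in-state wave packets of frequency sign $\pm$ to the elements defined by their early or late entrance data. Let $O^{\lessgtr}$ do the same for the exit data of positive-frequency out-packets, weighted by $\sqrt h$. All these maps have norm at most one. If $\Lambda$ projects on $|k|\le k_0$, the preceding estimates read

$$
\sqrt h\,\beta\approx(O^<+O^>)^\dagger(I_-^<+I_-^>),\qquad
O^{\lessgtr}\approx\Lambda Q_+^{\lessgtr}O^{\lessgtr},\qquad
\Lambda Q_\pm^{\lessgtr}I_\mp^{\lessgtr}\approx0 .
\tag{21}
$$

The early-early and late-late products are therefore $\approx0$. The product $O^{<\dagger}I_-^>$ vanishes by causality. In the remaining product we insert $1=Q_+^<+Q_-^<$ and find

$$
\sqrt h\,\beta\approx O^{>\dagger}BI_-^<,\qquad\text{while}\qquad O^{>\dagger}BI_+^<\approx0 .
$$

By completeness of the in-states, $I_+^<I_+^{<\dagger}+I_-^<I_-^{<\dagger}=\Pi$, the projector on all early entrance data. The Hilbert–Schmidt norm of $\sqrt h\,\beta$ thus equals that of $O^{>\dagger}B\Pi$ up to $o(\sqrt\lambda)$.

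On the line $\tau=0$ define the intervals $J_<=\{u,v\ge0\}$ and $J_>=\{u\le U,\,v\le V\}$. Their intersection $J$ is the slice of the rectangle. Let $1_J$ denote multiplication by the indicator of $J$ at $\tau=0$. Causality gives

$$
1_J\le\Pi\le1_{J_<},\qquad O^>=1_{J_>}O^> .
$$

So $\Pi-1_J$ is supported outside $J_>$. By (19), $B$ is convolution with a square-integrable kernel $\hat B(z)$, and dominated convergence gives

$$
\|1_{J_>}B(1-1_{J_>})\|_{\rm HS}^2=\int\operatorname{tr}(\hat B^\dagger\hat B)\,\min(|z|,|J_>|)\,dz=o(\lambda).
$$

We may therefore replace $\Pi$ by $1_J$, with the result

$$
\int h\,n\,d\eta=\int_Jdz_0\sum_{l=1}^4\|O^{>\dagger}\Psi_{l,z_0}\|^2+o(\lambda).
\tag{22}
$$

Here $\Psi_{l,z_0}$ is $B$ applied to the delta-normalized state at $z_0$ with spinor index $l$. These states are translates of four fixed wave packets in the range of $Q_+^>$. Their total weight is

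$$
\sum_l\|\Psi_{l,z_0}\|^2=\int\frac{dk}{2\pi}\,2e^{-\pi(\mu^2+k^2)/F}=\frac{\sqrt F}{\pi}\,e^{-\pi\mu^2/F}.
\tag{23}
$$

**Motion to the detector.** Let $(u_0,v_0)$ be the point $z_0$ of $J$, and put $\xi_1=F(U-u_0)$ and $\xi_2=F(V-v_0)$. Then $\xi_1+\xi_2=q_x$. Hold $z_0/\lambda$ fixed and suppose $0<\xi_2<\xi_1$. The line $z=z_0$ leaves through the edge $v=V$ at $\tau_e=2\xi_2/F$, which is of order $\lambda$.

Equation (18) shows that a dense set of packets in the range of $Q_+^>$ behave at large $\tau$ as

$$
\Psi=e^{-iF\tau^2/2}\int dk\,e^{ik(z-z_0)-i(\mu^2+k^2)\ln\tau/2F}\,\Gamma(k)+O(1/\tau).
$$

Here $\Gamma$ is smooth, has compact support and obeys $\alpha_x\Gamma=\Gamma$. Also $\|\Psi\|^2=\pi\int|\Gamma|^2dk$. Since $\|O^>\|\le1$, it suffices to follow these packets.

On the edge, $z-z_0=\tau_e-\tau$. In the window $|\tau-\tau_e|\le\sqrt\lambda$ we may replace $\ln\tau$ by $\ln\tau_e$. Up to $o(1)$ in norm, this gives

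$$
R=e^{-iF\tau^2/2}\,Y(\tau-\tau_e),\qquad
Y(x)=\int dk\,e^{-ikx-i(\mu^2+k^2)\ln\tau_e/2F}\,\Gamma_R(k).
$$

Because $|\Gamma_R|^2=|\Gamma|^2/2$, Plancherel's theorem gives $\|Y\|=\|\Psi\|$, $\|Y'\|=O(1)$ and $\|xY\|=O(\ln\lambda)$. The window thus carries the entire norm as $\lambda\to\infty$. We may cut $Y$ off smoothly within it and discard all other exit data.

By (20), the out-state amplitudes are the Fourier transform of $M^{-1}R$ in $w$. Since $\partial_w=W^{-1}\partial_u$,

$$
\Big\|\Big(i\partial_w-\frac1{F\tau_e}\Big)M^{-1}R\Big\|_{L^2(dw)}=O(\lambda^{-3/2}).
$$

This is small compared with $1/F\tau_e$. By Chebyshev's inequality, the packet concentrates at positive frequency and at $q_-=F\tau_e=2\xi_2$. As $m_\perp/q_x\to1$, its rapidity tends to the value in (15). The case $\xi_1<\xi_2$ follows by reflection. Hence

$$
\|O^{>\dagger}\Psi_{l,z_0}\|^2\to h(\eta(z_0))\,\|\Psi_{l,z_0}\|^2 .
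$$

Finally, $|dz_0|=2|d\xi_2|/F=q_xe^{-|\eta|}d\eta/F$. Dominated convergence in (22), together with (23) and (7), proves (16).

**The laboratory spectrum.** The integral of (16) is

$$
N=\frac{\mathcal A\,A_1A_2}{2\pi^3}\,e^{-\pi m^2/F}.
\tag{24}
$$

This equals the constant-field rate $F^2e^{-\pi m^2/F}/4\pi^3$ [14] times the four-volume $2UV\mathcal A$. Equation (16) therefore accounts for the full tunneling yield. By charge conjugation, the positron spectrum follows from $q_x\to-q_x$.

In (16) the energy is of order $\lambda$, while $q_y$ is of order $\sqrt F$. The transformation (2) then reduces to

$$
\varepsilon=\frac{q_x}{s}\cosh(\eta+\eta_0),\qquad
\frac{\mathbf p_{\rm lab}}{\varepsilon}=\big(s\,\operatorname{sech}(\eta+\eta_0),\ c,\ s\tanh(\eta+\eta_0)\big).
\tag{25}
$$

The particles lie on a cone of half-angle $\theta/2$ about the bisector of the beams. Electrons and positrons occupy opposite halves of it, which meet on the two beam axes. For $\theta<\pi$ the Poynting vector in the overlap, parallel to $\mathbf n_1+r\mathbf n_2$, lies strictly inside the cone. The direction predicted in [3] thus receives none of the leading yield.

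For $A_1=A_2=A$, integration over $q_x$ and $q_y$ gives

$$
\frac1N\frac{dN}{d\eta}=\frac{e^{-|\eta|}}{(2-e^{-|\eta|})^2}.
\tag{26}
$$

At the maximum $\eta=0$ the energy is $\gamma q_x$, where $\gamma=(1+r)/(2s\sqrt r)$ is the Lorentz factor of the field rest frame. It extends up to $2\gamma A$, far above the value $\gamma m$ for a particle left at rest in that frame. The rapidity $y_{\rm S}$ used in [3] obeys $\cosh y_{\rm S}=2\gamma^2-1$ for Maxwell fields, so it is twice the rapidity of this frame. The correct boost velocity appears in [15].

In any fixed direction on the cone, (16) and (25) give $dN\propto\varepsilon\,d\varepsilon$ up to a sharp endpoint. The ratio of the standard deviation to the mean is therefore

$$
\frac{\Delta\varepsilon}{\langle\varepsilon\rangle}=\frac1{\sqrt8},
\tag{27}
$$

whatever the angle, amplitudes and ratio of durations. Summed over directions, the fraction of the limiting distribution above a large energy $\varepsilon$ is

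$$
\frac{N(>\varepsilon)}{N}\simeq\frac1{12s\,\varepsilon}\left(\frac{A_1^2}{\sqrt r\,A_2}+\frac{\sqrt r\,A_2^2}{A_1}\right).
\tag{28}
$$

By (15), this tail comes from particles created near the end of one pulse and then accelerated by the other.

## V. Conclusions

Equations (8), (9), (11) and (12) solve the pair creation problem for two square-wave pulses of finite duration. They hold for any collision geometry and to all orders in both fields, and Eq. (13) extends them to smooth waveforms with an explicit error bound.

For one long unstable cell, the spectrum at the detector is (16). A small collision angle does boost the pairs forward, as Labun and Rafelski proposed. The motion after creation, however, replaces their monochromatic bunch by a hollow, charge-separated cone with a 35% energy spread in each direction and a power-law tail.

The closed form (16) has a narrower scope than the exact amplitude. It is derived for half-cycle pulses with parallel polarizations, at fixed $q_y$, and we have not bounded the particles that the sharp fronts create at $q_y$ growing with $\lambda$. The limit is taken at fixed $F/m^2$, so weak fields need very long pulses before tunneling dominates. Focusing, photon emission and backreaction are omitted throughout. They are expected to matter for optical pulses near the critical field [16], and the exact amplitude provides a reference for calculations that include them.
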